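# A short proof of the real Martinet theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cengiz and Öztürk proved that a closed oriented 3-manifold with an orientation-preserving involution carries a contact structure whose orientation the involution reverses. We give a short proof that uses only textbook, non-equivariant tools. Their argument treats involutions with fixed points. We also settle the free case, in which the statement needs a correction: there is exactly one obstruction, and it is nonzero for the antipodal map of $S^3$.

## 1. Introduction

A *real 3-manifold* is a closed oriented smooth 3-manifold $M$ with an orientation-preserving smooth involution $c$ whose fixed set is empty or one-dimensional. A positive oriented contact structure $\xi$ is *real* if $c_*\xi=-\xi$. Equivalently, $\xi$ is defined by a *real contact form*, that is, a 1-form with
$$\alpha\wedge d\alpha>0,\qquad c^*\alpha=-\alpha .$$
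Indeed, if $\alpha_0$ defines a real contact structure, then $c^*\alpha_0$ is a negative multiple of $\alpha_0$, and we can take $\alpha=\alpha_0-c^*\alpha_0$.

### Previous results

Martinet [7] proved that every closed oriented 3-manifold has a contact structure. Öztürk and Salepci [9] asked whether every real 3-manifold has a real one. Cengiz and Öztürk [1, Theorem 1.1] answered affirmatively, and theirs is the only proof I know of.

That proof has two parts. First, real Heegaard splittings, the classification of real surfaces and equivariant Dehn twist factorizations give an equivariant surgery description. Second, these surgeries are made contact, using equivariant tight solid tori, equivariant convex surfaces and Legendrian realization, and stabilizations of real open books.

The definition in [1] allows an empty fixed set, but the proof in [1, §5] starts from at least one fixed circle. **For free involutions the unrestricted statement is false.** Let $c(q)=-q$ on the unit quaternions $S^3$. A real contact form would give an odd map
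$$S^3\to\mathbb R^3\setminus\{0\},\qquad q\mapsto\big(\alpha_q(\mathbf iq),\,\alpha_q(\mathbf jq),\,\alpha_q(\mathbf kq)\big),$$
which contradicts the Borsuk–Ulam theorem. The following is the sharp form of the result.

> **Theorem.** Let $(M,c)$ be a connected real 3-manifold.
>
> **(a)** If $c$ has a fixed point, then $(M,c)$ admits a real contact structure.
>
> **(b)** If $c$ is free, let $w\in H^1(M/c;\mathbb Z/2)$ classify the double cover $M\to M/c$. Then $(M,c)$ admits a real contact structure if and only if $w^3=0$.

Assuming connectedness loses nothing. If $c$ exchanges two components, take a positive contact form $\alpha$ on one of them, by Martinet's theorem, and put $-c^*\alpha$ on the other.

### What is new

The proof of (a), in §§2–4, is new. Part (b), proved in §5, is a new result.

The proof in [1] starts from $S^3$ and creates additional fixed circles by surgery on invariant knots. This step is what requires equivariant contact topology. We start instead from an explicit example that already has the right number of fixed circles. It then suffices to do surgery on *pairs of knots exchanged by $c$*. For such a pair, one applies Martinet's construction to one knot and copies the result to the other. None of the equivariant machinery listed above is needed. Unlike [1], we do not produce Legendrian surgery diagrams.

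Working in the quotient and unknotting the branch set is a method familiar from the surgery descriptions of periodic maps by Przytycki–Sokolov [10] and Sakuma [12]. Links of real singularities appear as examples in [1, 9]. The class $w^3$ is known to govern the Borsuk–Ulam property of 3-manifolds [4, 8]. We use no results from these papers.

### Tools

"Surgery" always means integral surgery along a framed knot or link. The proof of (a) rests on three standard facts, none of which involves an involution.

**(F1) Lickorish–Wallace** [5, 13]. Every closed connected oriented 3-manifold contains a framed link on which surgery yields $S^3$.

**(F2) Twisting** [11, Ch. 9], [3, Ch. 5]. Let $C\subset S^3$ bound a disc $D$, and let $\varepsilon=\pm1$. Then $\varepsilon$-surgery on $C$ yields $S^3$ again. The strands of a link that cross $D$ receive a full twist, and the framing $n$ of a knot $J$ becomes $n-\varepsilon\,\mathrm{lk}(C,J)^2$. In particular, every crossing change of an oriented link is such a surgery, with $D$ meeting the link in two points of opposite sign.

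**(F3) Transverse knots** [2, §§2.5, 3.3]. Let $\alpha$ be a positive contact form. Every knot can be isotoped, within any given neighbourhood, to a knot with tubular coordinates $(\theta,r,\varphi)$ in which $\alpha$ is a positive multiple of $d\theta+r^2d\varphi$. Here $(r,\varphi)$ are polar coordinates on the normal disc.

For (b) we also use Stiefel's theorem that closed orientable 3-manifolds are parallelizable, and basic properties of Stiefel–Whitney classes [6].

## 2. Even surgery

From now on $M$ is connected, and cohomology has coefficients in $\mathbb Z/2$.

Each fixed circle has a tubular neighbourhood in which $c(\theta,z)=(\theta,-z)$, with $z\in\mathbb C$. With $(\theta,z^2)$ as coordinates there, $N=M/c$ is a closed connected oriented smooth 3-manifold. The map $M\to N$ is a double cover branched along a link $L$, possibly empty. Over $N\setminus L$ it is classified by a nonzero class $w\in H^1(N\setminus L)$ that equals $1$ on each meridian of $L$.

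Conversely, every such *triple* $(N,L,w)$ determines a real 3-manifold, its branched double cover, up to orientation-preserving equivariant diffeomorphism. (By uniqueness of tubular neighbourhoods, a diffeomorphism of triples can be isotoped to be a fibrewise isometry near $L$, and then it lifts smoothly.)

Call a knot $K\subset N\setminus L$ *even* if $w(K)=0$. The preimage of an open tubular neighbourhood of an even knot is a disjoint union $U\sqcup c(U)$ of two solid tori. So a surgery on $K$ can be copied in both of them, and $c$ extends by exchanging the two copies. The result is a connected real 3-manifold $(M',c')$. Its triple is $(N',L,w')$, where $N'$ is the surgered manifold and $w'=w$ on $N\setminus(L\cup K)$.

We call this operation *even surgery*. It is undone by surgery on the core of the new solid torus, which is again even. Two real 3-manifolds, or their triples, are *equivalent* if they are related by a sequence of even surgeries and orientation-preserving equivariant diffeomorphisms.

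**Lemma 1.** *If $(M,c)$ has a real contact form, then so does every equivalent real 3-manifold.*

*Proof.* Let $\alpha$ be a real contact form, and consider one even surgery, which turns $U$ into $U'$. It suffices to find a positive contact form $\beta$ on $U'$ that equals $\alpha$ outside a compact subset of $U'$. For then $\beta$ on $U'$, $-c'^*\beta$ on $c'(U')$, and $\alpha$ elsewhere fit together to a real contact form on $M'$.

Finding $\beta$ is Martinet's construction, which we recall following [2, §4.1]. By (F3), after pulling $\alpha|_U$ back by a compactly supported diffeomorphism and rescaling it on a compact set, we may assume
$$\alpha=d\theta+r^2d\varphi$$
on a neighbourhood $\{r<2\delta\}$ of the surgery knot.

The surgery deletes the circle $\{r=0\}$ and glues in a solid torus with coordinates $(\theta',r,\varphi')$ along $\{0<r<2\delta\}$. The angles $(\theta',\varphi')$ are related to $(\theta,\varphi)$ by a matrix in $SL_2(\mathbb Z)$. On this region we can therefore write
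$$\alpha=\rho(r)\big(\cos\psi(r)\,d\theta'+\sin\psi(r)\,d\varphi'\big),\qquad \rho>0 .$$
For any form of this shape,
$$\alpha\wedge d\alpha=\rho^2\,\frac{d\psi}{dr}\;d\theta'\wedge dr\wedge d\varphi',$$
so the positive contact condition is $d\psi/dr>0$.

Add a multiple of $2\pi$ to $\psi$ so that $\psi(\delta)>0$. Now change $\rho$ and $\psi$ on $\{r<\delta\}$ so that $\rho=1$ and $\psi=r^2$ near $r=0$, keeping $\rho>0$ and $d\psi/dr>0$ for $r>0$. Near the new core the form is $\cos(r^2)\,d\theta'+\sin(r^2)\,d\varphi'$. This extends over the core as a smooth positive contact form, and gives $\beta$. ∎

## 3. One example for each number of fixed circles

**Lemma 2.** *For every $k\ge0$ there is a connected real 3-manifold $Y_k$ that has exactly $k$ fixed circles and carries a real contact form.*

*Proof.* Put
$$P_0=-x^2-y^2,\qquad P_k=\tfrac12\big((x+iy)^k+(x-iy)^k\big)\quad(k\ge1).$$
Each $P_k$ is a real homogeneous polynomial, of some degree $m\geq 1$, without repeated factors. Hence
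$$V=\{(x,y,z)\in\mathbb C^3\setminus\{0\}: z^2=P_k(x,y)\}$$
is a smooth complex surface, invariant under complex conjugation $c$. Let $Y_k=V\cap S^5$.

The group $\mathbb R_{>0}$ acts on $V$ by $s\cdot(x,y,z)=(s^2x,s^2y,s^mz)$. Along each orbit, both $|x|^2+|y|^2+|z|^2$ and $|x|^2+|y|^2$ increase from $0$ to $\infty$ with positive derivative. So $Y_k$ is a closed 3-manifold, equivariantly diffeomorphic to $V\cap\{|x|^2+|y|^2=1\}$.

The latter is a double cover of $S^3$ branched along the nonempty link $\{P_k=0\}$, so it is connected. Its fixed set is
$$\{(t,z)\in S^1\times\mathbb R: z^2=P_k(\cos t,\sin t)\}.$$
For $k=0$ this is empty. For $k\ge1$ the equation is $z^2=\cos kt$, which gives one circle over each of the $k$ arcs where $\cos kt\ge0$.

Let $\alpha$ be the restriction to $Y_k$ of $\mathrm{Im}(\bar x\,dx+\bar y\,dy+\bar z\,dz)$. Its kernel at $p$ is the complex line in $T_pV$ that is Hermitian-orthogonal to $p$. Since $d\alpha$ is twice the standard Kähler form, it is nondegenerate on this line. So $\alpha$ is a contact form, and we orient $Y_k$ by $\alpha\wedge d\alpha$. Finally $c^*\alpha=-\alpha$, which also shows that $c$ preserves the orientation. ∎

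## 4. Proof of part (a)

**Lemma 3.** *If $(N,L,w)$ is a triple with $L\ne\emptyset$, then even surgeries turn $N$ into $S^3$.*

*Proof.* By (F1), choose a framed link in $N$ on which surgery yields $S^3$. By general position it misses $L$.

Suppose a component $K$ has $w(K)=1$. Push a finger of $K$ along an arc to $L$, avoiding the rest of the framed link, and pass it once through $L$. This is an isotopy of the framed link in $N$, so surgery on it still yields $S^3$. But it adds a meridian of $L$ to the class of $K$ in $H_1(N\setminus L)$, so now $w(K)=0$. Do this for each component that is not even. ∎

*Proof of (a).* Suppose $c$ has $k\ge1$ fixed circles. By Lemma 3, its triple is equivalent to some $(S^3,L,w)$, where $L$ has $k$ components. Meridians generate $H_1(S^3\setminus L)$, so $w$ is determined by $L$:
$$w(C)=\mathrm{lk}(C,L)\bmod 2 .$$
By (F2), crossing changes of $L$ are therefore even surgeries. Crossing changes turn $L$ into the $k$-component unlink.

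Thus all connected real 3-manifolds with $k$ fixed circles are equivalent to the branched double cover of this unlink, and hence to each other. In particular $(M,c)$ is equivalent to $Y_k$. By Lemmas 1 and 2, it has a real contact form. ∎

## 5. Proof of part (b)

Now $c$ is free, so $L=\emptyset$ and $0\ne w\in H^1(N)$.

**Necessity.** Let $\alpha$ be a real contact form. Lift a parallelization of $N$ to $c$-invariant vector fields $X_1,X_2,X_3$ on $M$. The map
$$\big(\alpha(X_1),\alpha(X_2),\alpha(X_3)\big):M\to\mathbb R^3$$
is nowhere zero and changes sign under $c$. It is thus a nowhere-zero section of $\lambda\oplus\lambda\oplus\lambda$, where $\lambda$ is the real line bundle on $N$ with $w_1(\lambda)=w$. Hence $w^3=w_3(\lambda\oplus\lambda\oplus\lambda)=0$.

**Sufficiency.** We show that all free involutions with $w^3=0$ are equivalent.

*Step 1: even surgery preserves $\langle w^3,[N]\rangle$.* Let $W$ be the cobordism from $N$ to $N'$ obtained by attaching a 2-handle along the even knot $K$. Since $w(K)=0$, the class $w$ extends over $W$. The extension restricts to $w'$ on $N'$, because the two agree on the knot complement, whose first homology surjects onto $H_1(N')$. The claim follows since $[N]=[N']$ in $H_3(W;\mathbb Z/2)$.

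*Step 2: even surgeries turn $N$ into $S^1\times S^2$ or $\mathbb{RP}^3$.* Choose a knot $J_0\subset N$ with $w(J_0)=1$. Let $N^*$ be the result of any surgery on $J_0$, and let $J$ be the new core. Then $N^*\setminus J=N\setminus J_0$, and $N$ is recovered from $N^*$ by a surgery on $J$. A meridian of $J$ is a longitude of $J_0$, so $w$ equals $1$ on it. Thus $(N^*,J,w)$ is a triple.

By Lemma 3, surgeries on even knots in $N^*\setminus J$ turn $N^*$ into $S^3$. These knots are also even knots in $N$. The same surgeries turn $N$ into $S^3_n(J)$, the result of $n$-surgery on a knot $J\subset S^3$, for some integer $n$. The meridian of $J$ generates $H_1(S^3_n(J))=\mathbb Z/n$, and $w$ equals $1$ on it. So $n$ is even, and a knot $C\subset S^3\setminus J$ is even exactly when $\mathrm{lk}(C,J)$ is even.

Now apply (F2). Surgery on an unknot with $\mathrm{lk}(C,J)=2$ changes $n$ by $\pm4$, with either sign available, so we can arrange $n\in\{0,2\}$. Crossing changes, made with $\mathrm{lk}(C,J)=0$, then unknot $J$ without changing $n$. All these surgeries are even. The result is $S^1\times S^2$ if $n=0$, and $\mathbb{RP}^3$ if $n=2$.

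*Step 3: conclusion.* Each of these two manifolds has a unique nonzero class in $H^1$, and its cube is nonzero for $\mathbb{RP}^3$. By Steps 1 and 2, every free involution with $w^3=0$ is therefore equivalent to the one given by $n=0$. This includes $Y_0$, by Lemma 2 and the necessity proved above. So if $w^3=0$, then $(M,c)$ is equivalent to $Y_0$, and it has a real contact form by Lemma 1. ∎

**Remark.** Every free orientation-preserving involution of a $\mathbb Z/2$-homology sphere $M$ is obstructed. The Gysin sequence
$$H^j(M)\to H^j(N)\xrightarrow{\ \smile w\ }H^{j+1}(N)$$
shows that multiplication by $w$ is injective for $j=1,2$, so $w^3\neq0$. Hence the corollary on homology spheres in [1, Corollary 1.5] also needs the hypothesis that the fixed set is nonempty.
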